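# A short proof of the quantitative shrinking target theorem for rotations and interval exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaika and Constantine proved that, under explicit Diophantine conditions, almost every orbit of a rotation or interval exchange hits a Khinchin sequence of shrinking balls asymptotically as often as expected. We give a short, self-contained proof under a weaker hypothesis. The variance of the number of hits is bounded by integrals of the discrepancy. For rotations, the discrepancy is estimated by comparison with rational rotations. For interval exchanges, it is estimated using the parallelogram law. The same argument gives their theorem for badly approximable systems, with a power saving, and their quantitative Boshernitzan criterion.

## 1. Introduction

### Notation

Let $X=[0,1)$, with Lebesgue measure $|\cdot|$. An *interval exchange* is a bijection $T:X\to X$ that is a translation on each member of a finite partition $\mathcal P_1$ into intervals $[u,v)$. We always assume that $T$ is *minimal*, meaning that every orbit is dense. In particular, $T$ has no periodic points. An irrational rotation $x\mapsto x+\alpha \bmod 1$ is a minimal exchange of two intervals.

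Put $\mathcal P_0=\{X\}$ and $\mathcal P_n=\bigvee_{s=0}^{n-1}T^{-s}\mathcal P_1$. The members of $\mathcal P_n$, called *atoms*, are intervals on which $T,\dots,T^n$ are translations. Let $e(n)$ be the length of the shortest atom of $\mathcal P_n$.

Fix $a\in X$ and non-increasing radii $r_n>0$ with $\sum r_n=\infty$. They form a *Khinchin sequence* if $nr_n$ is also non-increasing. Let $B_n$ be the ball $B(a,r_n)$ in the circle $\mathbb R/\mathbb Z=X$, so that $|B_n|=\min(1,2r_n)$. Put
$$S_N(x)=\sum_{n=1}^N 1_{B_n}(T^nx),\qquad E_N=\int S_N=\sum_{n=1}^N|B_n|.$$
The question is whether
$$S_N(x)/E_N\to1\quad\text{for almost every }x. \tag{1}$$
For a Khinchin sequence, $E_N=\sum_{n\le N}2r_n+O(1)$.

### Previous results

Whether $S_N\to\infty$ almost everywhere was studied by Kurzweil [Ku]. Fuchs and Kim [FK] gave a complete criterion for rotations. See [Ch] for interval exchanges and [KN] for higher-dimensional translations.

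To my knowledge, the best results on the asymptotic formula (1), and their only previous proofs, are those of Chaika and Constantine [CC]. They use three conditions on a sequence $(a_k)$:

- **(C1)** $a_k\le k^{4/3}$ for all large $k$.
- **(C2)** $\lim_{A\to\infty}\limsup_{N\to\infty}\frac1N\sum_{k\le N,\ a_k\ge A}\log a_k=0$.
- **(C3)** $\sum_{k:\,a_k>k^{1/2}}k^{-2/3}\log k<\infty$.

Their main theorem [CC, Theorem 1.1] says that (1) holds for every centre and every Khinchin sequence if $T$ is a rotation whose partial quotients satisfy (C1)–(C3). Almost every rotation does. Their Theorem 2.3, recalled in Section 5, extends this to interval exchanges.

They also prove (1) without the Khinchin condition for badly approximable rotations and interval exchanges (Theorems 1.2 and 3.1). Their main tool is a quantitative form (Theorem 1.3) of Boshernitzan's criterion for unique ergodicity [B2, V]. For linearly recurrent interval exchanges, Chaika and Robertson [CR, Theorem B.1] prove a related estimate by inducing.

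### Results

A *scale sequence* for $T$ is a sequence of integers $1=q_0\le q_1\le\cdots$ such that, for some $c\in(0,1]$ and all $k\ge0$,
$$q_{k+2}\ge2q_k,\qquad e(q_k-1)\ge c/q_k .$$
Write $b_k=q_k/q_{k-1}$. We will often use
$$q_i/q_j\le\sqrt2\cdot2^{-(j-i)/2}\qquad(i\le j). \tag{2}$$

For the rotation by $\alpha=[0;a_1,a_2,\dots]$, the denominators of the convergents form a scale sequence with $c=1/2$ and $a_k\le b_k\le a_k+1$. Indeed, $\mathcal P_n$ is cut out by $0,-\alpha,\dots,-n\alpha$, and $\operatorname{dist}(s\alpha,\mathbb Z)>1/(2q_k)$ for $0<s<q_k$ (see [Kh]).

**Theorem 1.** *Let $T$ be a minimal interval exchange with a scale sequence $(q_k)$.*

*(a) Suppose that, for some $\gamma\in(0,1)$,*
$$\sum_{k:\ b_k>k^\gamma}\frac{\log b_k}{k}<\infty. \tag{3}$$
*Then (1) holds for every centre and every Khinchin sequence.*

*(b) Suppose that $(b_k)$ is bounded. Then there is $\delta>0$ such that, for every centre and all non-increasing radii with divergent sum, $S_N(x)=E_N+O_x(E_N^{1-\delta})$ for almost every $x$.*

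Conditions (C1) and (C3) imply (3), so (C2) is unnecessary. For example, the rotation with $a_k=\lfloor\sqrt k\rfloor$ satisfies (3) but not (C2).

The only dynamical input is a bound for the *discrepancy*
$$D(J,t)=\sup_{x\in X}\ \max_{0\le s\le t}\ \Big|\sum_{n=0}^{s-1}1_J(T^nx)-s|J|\Big| .$$
This quantity is non-decreasing in $t$ and subadditive under disjoint unions of sets $J$.

**Theorem 2.** *Let $T$ be a minimal interval exchange with a scale sequence $(q_k)$. There are $C>0$ and $\theta\in(0,1)$, depending only on $c$, such that for every arc $J$ and all $0\le i\le j$,*
$$D(J,q_j)\le C\,\theta^{j-i}\,q_j\Big(|J|+\frac1{q_i}\Big).$$

Section 5 checks that these two theorems contain all five theorems of [CC] mentioned above. Section 4 is not needed for rotations.

### What is new

The main contribution is the proof. The weaker hypothesis in (a) and the error term in (b) come at no extra cost. There are three simplifications.

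1. In [CC], correlations are estimated between pairs of time blocks, in three ranges and for three different families of blocks. Here they are summed in one formula (Lemma 3).
2. In [CC], the long gaps between scales require a truncation, a second law of large numbers and a further correlation estimate. Here we make the target constant across each very long gap. A first moment estimate shows that this loses a negligible number of hits.
3. In [CC], equidistribution is proved by building Rokhlin towers, recoding the dynamics and tracking word frequencies. Here it follows from an $L^2$ contraction for ergodic averages (Lemma 5). No towers or induced maps are used.

The second moment method of Lemma 4 is classical and is also used in [CC]. The first step of Lemma 5 is an analytic form of Boshernitzan's idea [B2] that a slowly varying average must cross many cylinders to pass from low values to high ones. An $L^2$ gain at each good scale also appears, for translation flows and by complex-analytic methods, in work of Forni [F] and Treviño [T]. Lemmas 7 and 8 are variants of facts in [CC, §2.2] and [B1, Lemma 4.4]. We prove all of them here.

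## 2. Theorem 2 implies Theorem 1

We write $f\ll g$ for $f=O(g)$. In this section the implied constants may depend on $T$, $(q_k)$, $(r_n)$ and $\gamma$.

The next two lemmas hold for any measurable sets $B_1\supset B_2\supset\cdots$ with $E_N\to\infty$.

**Lemma 3.** *Fix $N$ and let $\tau=\sum_{n\le N}1_{B_n}$. Then*
$$\operatorname{Var}S_N\le2\sum_{m=1}^N\int_{B_m}D\big(B_m,\tau(z)\big)\,dz .$$

*Proof.* Let $f_n=1_{B_n}\circ T^n$. The substitution $z=T^nx$ gives
$$\operatorname{Cov}(f_m,f_n)=\int_{B_n}\big(1_{B_m}(T^{m-n}z)-|B_m|\big)\,dz .$$
The sets are nested, so for $n\le N$ we have $z\in B_n$ exactly when $n\le\tau(z)$. Hence
$$\sum_{n=m}^N\operatorname{Cov}(f_m,f_n)=\int_{B_m}\ \sum_{n=m}^{\tau(z)}\big(1_{B_m}(T^{m-n}z)-|B_m|\big)\,dz .$$
The inner sum runs over an orbit segment of length at most $\tau(z)$, so it is at most $D(B_m,\tau(z))$. Finally, $\operatorname{Var}S_N\le2\sum_{m\le n\le N}\operatorname{Cov}(f_m,f_n)$. ∎

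**Lemma 4.** *If $\operatorname{Var}S_N\ll E_N^{1+\gamma}$ with $0<\gamma<1$, then $S_N(x)=E_N+O_x(E_N^{1-\delta})$ almost everywhere, where $\delta=(1-\gamma)/4$.*

*Proof.* Let $N_k$ be the first $N$ with $E_N\ge k^{1/\delta}$. Then
$$\int\sum_k\Big(\frac{S_{N_k}-E_{N_k}}{E_{N_k}^{1-\delta}}\Big)^2\ll\sum_kE_{N_k}^{-2\delta}\le\sum_kk^{-2}<\infty,$$
which proves the claim along $(N_k)$. Since $|B_n|\le1$, we have
$$E_{N_{k+1}}-E_{N_k}\ll k^{1/\delta-1}\le E_{N_k}^{1-\delta}.$$
Both $S_N$ and $E_N$ are non-decreasing in $N$, so the claim follows for all $N$. ∎

Given an arc $J$ of positive length, let $i\ge1$ be the index with $q_{i-1}|J|\le1<q_i|J|$. Theorem 2, applied to the pairs of indices $(i-1,i-1)$ and $(i,j)$, gives
$$D(J,t)\ll\begin{cases}1&\text{if }t\le q_{i-1},\\ \theta^{j-i}q_j|J|&\text{if }q_{j-1}<t\le q_j\text{ with }j\ge i.\end{cases} \tag{4}$$

### Proof of Theorem 1(a)

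Put $\psi(n)=n|B_n|$. This is comparable to $nr_n$, so $\psi(n)\ll\psi(m)$ for $m\le n$. In particular $\psi\ll1$, and
$$E_n=\sum_{m\le n}\frac{\psi(m)}m\gg\psi(n)\log(n+1).$$
By (2), it follows that
$$k\,\psi(n)\ll E_n\qquad\text{whenever }n>q_{k-1}. \tag{5}$$

**Step 1: make the target constant across long gaps.** Call $k$ *bad* if $b_k>k^\gamma$. Let $W$ be the set of integers that lie in $(q_{k-1},q_k]$ for some bad $k$. By (5) and (3),
$$\sum_{n\in W}\frac{|B_n|}{E_n}\ll\sum_{k\text{ bad}}\frac1k\sum_{q_{k-1}<n\le q_k}\frac1n\le\sum_{k\text{ bad}}\frac{\log b_k}k<\infty .$$
Thus $\sum_{n\in W}1_{B_n}(T^nx)/E_n$ has finite integral, and so is finite almost everywhere. Kronecker's lemma says that $\sum_{n\le N}u_n=o(E_N)$ whenever $\sum u_n/E_n$ converges. Hence the times in $W$ contribute $o(E_N)$ to $E_N$ and, almost everywhere, to $S_N$.

Set $B'_n=B_{q_k}$ if $n\in(q_{k-1},q_k]$ with $k$ bad, and $B_n'=B_n$ otherwise. The arcs $B'_n\subset B_n$ are still nested. The corresponding sums satisfy
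$$E_N'=E_N+o(E_N),\qquad S'_N=S_N+o(E_N)\quad\text{almost everywhere}.$$
By Lemma 4, it suffices to prove that $\operatorname{Var}S'_N\ll E'_NE_N^\gamma$.

**Step 2: bound the variance.** Let $\tau=\sum_{n\le N}1_{B'_n}$. We claim that
$$q_j\,\big|\{\tau>q_{j-1}\}\big|\ll E_N^\gamma\qquad(j\ge1). \tag{6}$$
Put $n=q_{j-1}+1$. The set in (6) is empty if $n>N$, so assume that $n\le N$. The set is then $B'_n$. If $j$ is bad, then $q_j|B'_n|=\psi(q_j)\ll1\ll E_N^\gamma$. Otherwise, using $\psi\ll1$ and (5),
$$q_j|B_n'|\le j^\gamma\psi(n)\ll\big(j\psi(n)\big)^\gamma\ll E_N^\gamma .$$
This proves (6).

For $J=B'_m$, the bounds (4) and (6) give
$$\int_JD(J,\tau(z))\,dz\ll|J|+|J|\sum_{j\ge i}\theta^{j-i}q_j\big|\{\tau>q_{j-1}\}\big|\ll|J|\,E_N^\gamma .$$
Summing over $m\le N$ and applying Lemma 3 gives $\operatorname{Var}S'_N\ll E_N'E_N^\gamma$. ∎

### Proof of Theorem 1(b)

Choose $b>1/\theta$ with $b_k\le b$ for all $k$. Write $\theta=b^{\gamma-1}$, so that $0<\gamma<1$.

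In the second case of (4) we have $q_j|J|\le b^{j-i+1}$, and therefore $\theta^{j-i+1}\le(q_j|J|)^{\gamma-1}$. Also $q_j\le bt$. Thus, in both cases,
$$D(J,t)\ll1+(t|J|)^\gamma .$$
Let $\tau$ be as in Lemma 3. Since $\int\tau=E_N$, Jensen's inequality gives
$$\int_J(\tau|J|)^\gamma\le|J|\Big(\int_J\tau\Big)^\gamma\le|J|E_N^\gamma.$$
Lemma 3 now yields $\operatorname{Var}S_N\ll E_N^{1+\gamma}$, and Lemma 4 applies. ∎

## 3. Theorem 2 for rotations

Let $T$ be the rotation by $\alpha$, with convergents $p_k/q_k$. We use the standard argument behind the Denjoy–Koksma inequality.

Since $|\alpha-p_k/q_k|<q_k^{-2}$, the points $x+n\alpha$ with $0\le n<q_k$ lie within $1/q_k$ of the equally spaced points $x+np_k/q_k$. So the number of them in an arc $J$ differs from $q_k|J|$ by at most $3$.

Let $k=\lfloor(i+j)/2\rfloor$. Cut an orbit segment of length at most $q_j$ into segments of length $q_k$ and a shorter remainder. The error on the remainder is at most $q_k|J|+3$. Hence
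$$D(J,q_j)\le\frac{6q_j}{q_k}+q_k|J|=q_j\Big(6\,\frac{q_i}{q_k}\cdot\frac1{q_i}+\frac{q_k}{q_j}\,|J|\Big).$$
By (2), both $q_i/q_k$ and $q_k/q_j$ are $O(2^{-(j-i)/4})$. ∎

This completes the proof of Theorem 1 for rotations with their continued fraction scales.

## 4. Theorem 2 for interval exchanges

In this section the implied constants depend only on $c$. Put
$$Uf=f\circ T,\qquad A_n=\frac1n\sum_{s=0}^{n-1}U^s .$$
Let $V_n$ be the space of real functions of mean zero that are constant on each atom of $\mathcal P_n$. These spaces increase with $n$, and $U^sV_n\subset V_{n+s}$ for $s\geq0$.

### A contraction at each scale

**Lemma 5.** *Suppose that $n\,e(2n)\ge\kappa>0$, and let $\rho=(1+\kappa^2/4)^{-1/2}$. Then every $\phi\in V_n$ satisfies*
$$\|A_n\phi\|_\infty\le\frac2\kappa\|\phi\|_1,\qquad\|A_{2n}\phi\|_2\le\rho\,\|\phi\|_2 .$$

*Proof.* Let $f=A_n\phi\in V_{2n-1}$. For $\min f\le y<\max f$, the set $Y_y=\{f>y\}$ is a nonempty proper union of atoms of $\mathcal P_{2n-1}$. By minimality it is not invariant. So $Y_y\,\triangle\,T^{-1}Y_y$ is a nonempty union of atoms of $\mathcal P_{2n}$, and has measure at least $\kappa/n$. Integrating over $y$, and using $\int f=0$, we get
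$$\|f-Uf\|_1=\int|Y_y\,\triangle\,T^{-1}Y_y|\,dy\ge\frac\kappa n(\max f-\min f)\ge\frac\kappa n\|f\|_\infty .$$
Since $f-Uf=(\phi-U^n\phi)/n$, this says that
$$\kappa\|A_n\phi\|_\infty\le\|\phi-U^n\phi\|_1. \tag{7}$$
The first claim follows.

The operator $A_{2n}$ is the product of the commuting $L^2$ contractions $A_n$ and $(1+U^n)/2$. Dropping either factor, and using (7), gives
$$2\|A_{2n}\phi\|_2\le\|\phi+U^n\phi\|_2,\qquad\kappa\|A_{2n}\phi\|_2\le\kappa\|A_n\phi\|_2\le\|\phi-U^n\phi\|_2 .$$
Square and add. By the parallelogram law, $(4+\kappa^2)\|A_{2n}\phi\|_2^2\le4\|\phi\|_2^2$. ∎

From now on $\kappa=c/5$, so that $2^{-1/2}<\rho<1$.

**Lemma 6.** *If $Y$ is a union of atoms of $\mathcal P_{q_i}$, then for all integers $L\ge2$ and $t\ge0$,*
$$D(Y,t)\ll|Y|\,\big(\rho^Lt+q_{i+4L}\big).$$

*Proof.* For $l\ge1$ let $m_l=\lfloor q_{i+4l}/3\rfloor$. Since $q_{k+4}\ge4q_k$, we have
$$m_1\ge q_i,\qquad m_{l+1}\ge3m_l,\qquad 3m_l\le q_{i+4l}\le5m_l .$$
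The last pair of inequalities gives $m_l\,e(2m_l)\ge\kappa$.

The function $\phi=1_Y-|Y|$ lies in $V_{m_1}$, and $\|\phi\|_1\le2|Y|$. Both $A_{m_l}$ and $A_{2m_l}$ map $V_{m_l}$ into $V_{m_{l+1}}$. So Lemma 5 applies successively, from right to left, to the factors of
$$Q=A_{m_L}\,\big(A_{2m_{L-1}}\cdots A_{2m_2}\big)\,A_{m_1}.$$
Use its first bound for the two outer factors and its second bound for the $L-2$ inner ones. Since $\|\cdot\|_1\le\|\cdot\|_2\le\|\cdot\|_\infty$, we obtain
$$\big\|Q1_Y-|Y|\big\|_\infty=\|Q\phi\|_\infty\le8\kappa^{-2}\rho^{L-2}|Y|. \tag{8}$$

Let $h=q_{i+4L}$. As $2(m_1+\dots+m_L)\le3m_L\le h$, the operator $Q$ is a convex combination of $1,U,\dots,U^h$. Comparing the coefficients of each $U^s1_Y$ gives
$$\sum_{0\le n<t-h}U^nQ1_Y\ \le\ \sum_{0\le n<t}U^n1_Y\ \le\ \sum_{-h\le n<t}U^nQ1_Y .$$
By (8), both outer sums equal $t|Y|+O\big(|Y|(\rho^Lt+h)\big)$ at every point. This error bound increases with $t$, so it bounds $D(Y,t)$. ∎

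### From atoms to arbitrary intervals

We need to know that atoms are short, and that short intervals are rarely visited.

**Lemma 7.** *There is a positive integer $M$, depending only on $c$, such that for every $i$ all atoms of $\mathcal P_{q_{i+M}}$ are shorter than $1/q_i$.*

*Proof.* Write $n=q_i$ and $t=q_{i+M}-n$. Choose first $L$ and then $M$ large in terms of $c$. By Lemma 6 and (2), we then have $D(Y,t)<t|Y|$ for every atom $Y$ of $\mathcal P_n$. So every orbit segment of length $t$ visits every atom of $\mathcal P_n$.

There are at least $n+1$ such atoms. Indeed, if $\mathcal P_{s+1}=\mathcal P_s$ for some $s$, then $T$ would permute the atoms of $\mathcal P_s$ by translations and would be periodic. (This is the Morse–Hedlund argument.)

Suppose that an atom $I$ of $\mathcal P_{t+n}$ has $|I|\ge1/n$. Two of the sets $I,TI,\dots,T^nI$ must meet, so there are $x$ and $1\le p\le n$ with $x,T^px\in I$. Then $T^sx$ and $T^{s+p}x$ lie in the same atom of $\mathcal P_n$ for $0\le s\le t$. Hence $x,\dots,T^{t-1}x$ visit at most $p\le n$ atoms of $\mathcal P_n$, a contradiction. ∎

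**Lemma 8.** *Every interval $J\subset X$ satisfies $D(J,q_j)\ll1+q_j|J|$.*

*Proof.* Let $x\in X$ and $1\le p<q_j/2$. On the atom $I\in\mathcal P_p$ containing $x$, the map $T^p$ is the translation by $\lambda=T^px-x\ne0$. The set $I\setminus T^{-p}I$ has measure $\min(|\lambda|,|I|)>0$ and is a union of atoms of $\mathcal P_{2p}$. Therefore
$$|T^px-x|\ge e(2p)\ge c/q_j.$$
An orbit segment of length at most $q_j$ thus splits into two parts, each of which is $c/q_j$-separated. It visits $J$ at most $2(1+q_j|J|/c)$ times, and the bound follows. ∎

*Proof of Theorem 2.* An arc is a disjoint union of at most two intervals of $X$, so we may assume that $J$ is an interval. Let $L=\lfloor(j-i-M)/6\rfloor$. If $L<2$, then $j-i<M+12$ and Lemma 8 gives the result.

Otherwise put $k=i+L+M$, so that $k+4L\le j-L$. Let $Y$ be the union of the atoms of $\mathcal P_{q_k}$ contained in $J$. By Lemma 7, the set $J\setminus Y$ is a disjoint union of at most two intervals, each shorter than $1/q_{i+L}$. Apply Lemma 6 to $Y$ and Lemma 8 to these intervals, and then use (2):
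$$D(J,q_j)\ll|J|\big(\rho^Lq_j+q_{j-L}\big)+\frac{q_j}{q_{i+L}}\ll\rho^Lq_j\Big(|J|+\frac1{q_i}\Big).$$
This is the theorem, with $\theta=\rho^{1/6}$. ∎

## 5. Recovering the statements of Chaika and Constantine

**Their conditions imply (3).** Suppose that $(a_k)$ satisfies (C1) and (C3), and that $b_k\le a_k+1$. For large $k$, the inequality $b_k>k^{2/3}$ forces $a_k>k^{1/2}$, and (C1) gives $\log b_k\le2\log k$. So (C3) implies (3) with $\gamma=2/3$.

**Rotations [CC, Theorems 1.1 and 1.2].** These now follow from Theorem 1(a) and (b), with $q_k$ the denominators of the convergents.

One can also see directly that (3) is a full measure condition. The set of $\alpha$ with $a_k=n$ has measure $O(n^{-2})$, uniformly in $k$ [Kh]. So the integral over $\alpha$ of the series in (3) is
$$\ll\sum_k\frac1k\sum_{n\ge1,\ n+1>k^\gamma}\frac{\log(n+1)}{n^2}\ll\sum_k\frac{\log(k+1)}{k^{1+\gamma}}<\infty .$$

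**Interval exchanges [CC, Theorems 2.3 and 3.1].** These theorems assume the Keane condition, that the discontinuities of $T$ have infinite and disjoint orbits. This implies minimality [Ke].

They are stated in terms of $e_T(n)$, the least distance between two discontinuities of $T^n$. This is the least length of an atom of $\mathcal P_n$ other than the two end atoms. The difference from $e(n)$ is harmless, because
$$e(q-1)\ge e(q)\ge e_T(2q)\qquad(q\ge2). \tag{9}$$
To see this, let $I$ be an atom of $\mathcal P_q$. The sets $I,T^{-1}I,T^{-2}I$ are unions of atoms of $\mathcal P_{2q}$. They have equal measure, and they are distinct because $T$ has no periodic points. Three such sets cannot all be formed from the two end atoms, so $|I|\ge e_T(2q)$.

In [CC, Theorem 2.3], given $\xi>0$, one sets $n_0=1$ and lets $n_k$ be the least power of two with $n_k>n_{k-1}$ and $e_T(2n_k)>\xi/n_k$. One then puts $a_k=n_k/n_{k-1}$. The hypothesis is that for every $\epsilon>0$ there are $\xi$ and $A$ for which (C1) and (C3) hold and the upper limit in (C2) is less than $\epsilon$. The conclusion is (1), for every centre and every Khinchin sequence.

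Fix any one such $\xi$. By (9), $q_k=n_k$ is a scale sequence with $b_k=a_k$. It satisfies (3), so Theorem 1(a) gives the conclusion.

In [CC, Theorem 3.1], the hypothesis is that $e_T(n)>\sigma/n$ for some $\sigma>0$ and all $n$. By (9), $q_k=2^k$ is a scale sequence, and Theorem 1(b) applies.

**The quantitative Boshernitzan criterion [CC, Theorem 1.3].** Here $T$ is minimal, $n_{j+1}>2n_j$ and $e(n_j)>c/n_j$ for $j\ge1$, and $J$ is an atom of $\mathcal P_{n_i}$. Take $q_0=1$ and $q_j=n_j$. Since $1/n_i\le|J|/c$, Theorem 2 gives, for all $x,x'$ and all $j\ge i$,
$$\frac1{n_j}\Big|\sum_{s=1}^{n_j}\big(1_J(T^sx)-1_J(T^sx')\big)\Big|\le2C\Big(1+\frac1c\Big)\theta^{j-i}|J| .$$
This is their exponential bound, with constants depending only on $c$.
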